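\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\rmd{{\rm d}}
\def\rme{{\rm e}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Non-existence of zero-noise limits]
{Non-existence of zero-noise limits for planar polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the stationary measures of a dissipative polynomial
vector field under additive white noise converge as the noise vanishes.
They do for gradient fields, and hence on the line. We show that
convergence fails in every dimension $n\ge2$. In particular, we give an
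explicit planar field of degree seven, with two sinks, one saddle and no
other recurrence, for which the masses near the sinks are asymptotic to
non-constant periodic functions of the logarithm of the noise intensity.
This follows from an asymptotic formula for a class of non-gradient
systems with any number of sinks. We further show that the set of limit
measures of a planar polynomial system can have arbitrarily large
dimension, and can contain any given compact subset of the open simplex
spanned by the sinks.
\end{abstract}

\maketitle

\section{Introduction}

A system of ordinary differential equations usually has many invariant
measures, while a physical realization of it always carries some noise.
According to a proposal attributed to Kolmogorov (see \cite{ER}), the
observable measure should be found by adding a small noise and letting
its intensity tend to zero. Whether this limit exists is thus a basic
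question about randomly perturbed systems.

More precisely, consider
\begin{equation}\label{ode}
\dot z=V(z),\qquad z\in\R^n,
\end{equation}
and its perturbation $\rmd Z=V(Z)\rmd t+\sqrt{2\eps}\,\rmd B$ by a
standard Brownian motion $B$, with generator
$\cL_\eps=\eps\Delta+V\cdot\nabla$. We call a smooth field $V$
{\em dissipative} if there is a smooth function $U$, tending to $+\infty$
at infinity, such that for each small $\eps>0$ one has
$\cL_\eps U\le-1$ outside a compact set. The Fokker-Planck equation
\begin{equation}\label{fp}
\eps\Delta u-\dv(Vu)=0,\qquad u\ge0,\quad\int_{\R^n}u\,\rmd z=1
\end{equation}
then has a unique solution $u_\eps$, the density of the {\em stationary
measure} $\mu_\eps$. Weak limit points of $\mu_\eps$ as $\eps\to0$ are
called {\em limit measures}. The {\em zero-noise limit exists} if
$\mu_\eps$ converges weakly.

Much is known about the location of limit measures. We refer the reader
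to \cite{FW,DGL} for their concentration on the minimizers of the
quasi-potential, to \cite{GH} for recent results on
$\lim\eps\log u_\eps$ in $\R^n$, and to \cite{K,CY} for SRB measures as
zero-noise limits. When several attractors minimize the quasi-potential,
however, large deviation theory does not say how the mass is divided among
them. For a gradient field $V=-\nabla F$, the density is proportional to
$\rme^{-F/\eps}$ and the division is computed by Laplace's method
(\cite{Hw,AH}). If $F$ is a coercive polynomial, then the limit exists
however degenerate the minima are, because Laplace integrals with
analytic phase have expansions in powers of $\eps$ and $\log\eps$
(\cite{AGV}). Gibbs measures without a zero-temperature limit were
constructed in \cite{vER,CH,CRL}. The examples closest to our setting,
those of \cite{vER,CRL}, come from potentials on a circle which are
adjusted on infinitely many scales. Such potentials can be $C^\infty$ but
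not analytic. The recent non-selection result \cite{GGS} concerns
trajectories of H\"older continuous fields rather than stationary
measures.

This leaves the question of whether non-convergence is only an effect of
insufficient regularity: {\em does every dissipative polynomial vector
field have a zero-noise limit?} To our knowledge this has been open in
every dimension $n\ge2$. In this paper we answer it in all dimensions.

We identify $\R^2$ with $\C$ and write $z=x+iy$. Our main results are the
following three theorems.
\medskip

\noindent{\bf Theorem~A.} {\em
\begin{itemize}
\item[{\rm a)}] {\rm (Non-existence in the plane)} There are
$\kappa_0,c>0$ with the following property. For $0<\kappa<\kappa_0$, the
polynomial field
\begin{equation}\label{ex}
V(z)=2\bar z(z^2-1)\Big[(i\kappa-1)|z^2-1|^2+i(1+x)^2y^2\Big]
\end{equation}
is dissipative, each of its forward orbits converges to one of the sinks
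$\pm1$ or to the saddle $0$, and
\[
\mu_\eps-M(\log\eps)\,\delta_{-1}-\big(1-M(\log\eps)\big)\,\delta_1\to0
\qquad\hbox{as }\eps\to0,
\]
where $M:\R\to(0,1)$ is a continuous, non-constant function of period
$4\pi/\sqrt{\kappa+\kappa^2}$. The maximum of $M/(1-M)$ is at least
$c\kappa^{-1/2}$ times its minimum.
\item[{\rm b)}] {\rm (Dependence on the dimension)} The zero-noise limit
exists for all dissipative polynomial fields on $\R^n$ if and only if
$n=1$.
\end{itemize}}
\medskip

The field \eqref{ex} belongs to a class for which we determine the limit
behavior completely. We call a pair $(p,Q)$ {\em admissible} if
\begin{itemize}
\item[{\rm i)}] $p$ is a real polynomial of degree $k\ge2$ with real
zeros $a_1<\dots<a_k$, and $|p(s_j)|=1$ at each of its critical points
$s_j\in(a_j,a_{j+1})$;
\item[{\rm ii)}] $Q\in C^\infty(\R^2,\R)$ vanishes with its gradient at
each $a_j$, and has a positive definite Hessian there.
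\end{itemize}
Condition i) holds for $z^2-1$ and for the Chebyshev polynomials. By ii),
\begin{equation}\label{qj}
Q(z)=|p(z)|^2q_j(\arg p(z))+O(|z-a_j|^3),
\end{equation}
where $r^2q_j(\theta)$ is a positive definite quadratic form written in
polar coordinates. With $(p,Q)$ we associate the field
\begin{equation}\label{V}
V=p\,\overline{p'}\,\big(iQ-|p|^2\big).
\end{equation}
It is a polynomial field if $Q$ is a polynomial.
\medskip

\noindent{\bf Theorem~B.} {\em Let $(p,Q)$ be admissible and let $V$ be
given by \eqref{V}.
\begin{itemize}
\item[{\rm a)}] {\rm (Dynamics)} $V$ is dissipative. Its equilibria are
the asymptotically stable points $a_j$ and the hyperbolic saddles $s_j$,
and every forward orbit converges to one of them.
\item[{\rm b)}] {\rm (Asymptotic weights)} There are positive continuous
functions $\Phi_j$ of period $P_j=\int_0^\pi\rmd\theta/q_j(\theta)$, each
depending only on $q_j$, and constants $K_j>0$, $\varphi_j^\pm\in\R$,
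such that
\[
\mu_\eps-\sum_{j=1}^km_j\big(\tfrac14\log\eps\big)\,\delta_{a_j}\to0
\qquad\hbox{as }\eps\to0,
\]
where $m(\lambda)$ is the probability vector determined by
\begin{equation}\label{weights}
\frac{m_{j+1}(\lambda)}{m_j(\lambda)}
=K_j\frac{\Phi_j(\lambda+\varphi_j^+)}
{\Phi_{j+1}(\lambda+\varphi_{j+1}^-)},\qquad 1\le j<k.
\end{equation}
\item[{\rm c)}] {\rm (Oscillation)} If $q_j$ is constant, then so is
$\Phi_j$. There are absolute constants $\kappa_0,c>0$ such that if
$q_j=\kappa+\sin^2\theta$ with $0<\kappa<\kappa_0$, then
$\max\Phi_j/\min\Phi_j\ge c\kappa^{-1/2}>1$.
\end{itemize}}
\medskip

Thus the oscillating factor is determined by the cubic Taylor terms of
$V$ at a sink. Sinks with incommensurable periods produce large sets of
limit measures.
\medskip

\noindent{\bf Theorem~C.} {\rm (Size of the set of limit measures)} {\em
For every $k\ge2$ and $\eta\in(0,1/k)$ there is an admissible pair
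$(p,Q)$, with $Q$ a polynomial, such that every probability measure
$\sum_{j=1}^km_j\delta_{a_j}$ with all $m_j\ge\eta$ is a limit measure of
the field \eqref{V}.}
\medskip

The mechanism is as follows. Each $a_j$ is a focus at which $V$ vanishes
to third order, so the noise matters only within distance $\eps^{1/4}$ of
it. The most likely path from $a_j$ to a saddle is a spiral, and the angle
at which it leaves this small region is a periodic function of
$\log\eps$. Outside the region, the noise is too weak to average over the
angle. The density arriving at the saddle therefore retains this angle,
and the balance of the currents through the saddle passes the oscillation
on to the masses of the sinks.

Some ingredients of the proof come from earlier work. Our a priori
estimates use a special case of the level set identity of Huang, Ji, Liu
and Yi \cite{HJLY1}. We turn it into pointwise bounds by the Harnack
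inequality, as is done in \cite[Section~4]{HJLY2}. The orthogonal
decomposition of the drift is that of \cite{FW}. The transport equation
for the prefactor and the boundary layer at a saddle are familiar from
formal asymptotics (\cite{MS2,BR}); here they are justified by barrier
arguments. Periodicity in the logarithm of a small parameter is known for
exit distributions on an unstable cycle (\cite{D,BG}) and for
regularizations of homogeneous singularities (\cite{DM}), and Maier and
Stein \cite{MS1} predicted it for the rate of escape through an unstable
cycle. Our systems have no cycles and no singularities.

We note that the examples are not generic, since their wells have equal
depth and their sinks are degenerate. We do not know whether a planar
polynomial field with only hyperbolic equilibria can fail to have a
zero-noise limit.

The paper is arranged as follows. Section~2 recalls the elliptic theory
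we need and reduces the problem to the values of a prefactor at the sinks.
Section~3 treats a homogeneous focus, constructs the functions $\Phi_j$,
and proves Theorem~B~c). In Section~4 we follow the prefactor from the
sinks to the saddles and prove Theorems~B~b) and~C. Section~5 is devoted
to the example \eqref{ex} and Theorem~A. Section~6 is an Appendix on the
characteristics of the transport equation.

Throughout, convergence of measures is tested on bounded continuous
functions. The letters $C,c$ denote positive constants which are
independent of $\eps$ and may change from line to line.

\section{Preliminary}

\subsection{Stationary measures and elliptic estimates}

\begin{Proposition}\label{exist}
{\rm (\cite[Corollary~2.4.2, Theorem~4.1.6]{BKRS})} Let $V,U$ be smooth,
$U\to+\infty$ at infinity, and $\cL_\eps U\le-1$ outside a compact set.
Then \eqref{fp} has exactly one solution. It is smooth and positive.
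\end{Proposition}

\begin{Proposition}\label{harnack}
{\rm (\cite[Theorems~8.20, 9.11]{GT})} Let
$\Delta v+\beta\cdot\nabla v+\gamma v=0$ in the unit disc $B_1$, where
$|\beta|,|\gamma|\le K$. There is $C=C(K)$ such that
$\|v\|_{C^{1,1/2}(B_{1/2})}\le C\sup_{B_1}|v|$ and, if $v\ge0$,
$\sup_{B_{1/4}}v\le C\inf_{B_{1/4}}v$.
\end{Proposition}

We use the maximum principle in the following form. Suppose that an
elliptic operator $\cP$ admits a function $S>0$ with $\cP S<0$ on the
closure of a bounded domain. If $\cP v\ge0$ in the domain and $v\le0$ on
its boundary, then $v\le0$. Indeed, at a positive interior maximum of
$v/S$ one would have $\cP v\le(v/S)\cP S<0$.

\subsection{Lyapunov function and prefactor}

Let $(p,Q)$ be admissible, and put
\[
W=\tfrac14|p|^4,\qquad \ell=iQ\,p\,\overline{p'}.
\]
Since $p\,\overline{p'}$ is the gradient of $|p|^2/2$, we have
\begin{equation}\label{decomp}
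V=-\nabla W+\ell,\qquad \ell\cdot\nabla W=0,\qquad
\dv\ell=\nabla Q\cdot(ip\,\overline{p'}).
\end{equation}

\begin{proof}[Proof of Theorem~B~a)]
The function $\cL_\eps W=|p'|^2(4\eps|p|^2-|p|^6)$ tends to $-\infty$ at
infinity, so $V$ is dissipative. The zeros of $V$, as well as those of
$\nabla W$, are the zeros of $pp'$. Since $V\cdot\nabla W=-|\nabla W|^2$,
every forward orbit converges to one of these finitely many points, and
the strict minima $a_j$ of $W$ are asymptotically stable. The zeros $s_j$
of $p'$ are simple. Hence $DV(s_j)$ is complex conjugation followed by
multiplication by a non-zero number, and has negative determinant.
\end{proof}

Define the {\em prefactor} $A=A_\eps>0$ by
\[
u_\eps=N_\eps\rme^{-W/\eps}A_\eps,\qquad c_j=c_j(\eps)=A_\eps(a_j),
\]
where the constant $N_\eps$ is chosen so that $\sum_jc_j=1$. Equation
\eqref{fp} says that the current
\begin{equation}\label{J}
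J=\rme^{-W/\eps}(A\ell-\eps\nabla A)
\end{equation}
is divergence free, that is,
\begin{equation}\label{Aeq}
\cA A:=\eps\Delta A-(\nabla W+\ell)\cdot\nabla A-(\dv\ell)A=0.
\end{equation}

The set $\{|p|<1\}$ contains no critical point of $p$. It therefore has
$k$ components $D_j\ni a_j$, each mapped conformally by $p$ onto the unit
disc. We denote the inverse maps by $z_j$. Since $p$ is monotone between a
zero and an adjacent critical point, $[a_j,s_j)\subset D_j$ and
$(s_j,a_{j+1}]\subset D_{j+1}$. In the coordinate
$w=p(z)=r\rme^{i\theta}$, division of \eqref{Aeq} by $|p'|^2$ gives
\begin{equation}\label{Aw}
\eps\Delta_wA-r^3\partial_rA-\partial_\theta(QA)=0.
\end{equation}
With $t=\log r$, $h=Q/r^2$ and $\nu=\eps\rme^{-4t}$, this reads
\begin{equation}\label{At}
\nu(A_{tt}+A_{\theta\theta})-A_t-(hA)_\theta=0.
\end{equation}

\subsection{Level set estimates}

\begin{Lemma}\label{level} The following holds for small $\eps$.
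\begin{itemize}
\item[{\rm a)}] For $0<r<1$, the mean of $A(z_j(r\rme^{i\theta}))$ over
$\theta$ equals $c_j$. For all $r>0$, the mean of
$\sum_{p(z)=r\rme^{i\theta}}A(z)$ over $\theta$ equals $1$.
\item[{\rm b)}] On each compact subset of $\R^2$, $A\le C\eps^{-4}$ and
$|\nabla A|\le C\eps^{-5}$. On each compact subset of $D_j$,
$A\le Cc_j\eps^{-4}$.
\item[{\rm c)}] As $\eps\to0$,
\[
\mu_\eps-\frac{\sum_jc_j|p'(a_j)|^{-2}\delta_{a_j}}
{\sum_jc_j|p'(a_j)|^{-2}}\to0.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
a) Let $\Omega$ be a component of $\{|p|<r\}$ with $r\ne1$. The flux of
$J$ through $\partial\Omega$ vanishes. On $\partial\Omega$ the function
$W$ is constant and $\ell$ is tangential, so
$\int_{\partial\Omega}\partial_nA\,\rmd s=0$. By conformal invariance,
this integral equals
\[
r\frac{\rmd}{\rmd r}\int_0^{2\pi}
\sum_{z\in\partial\Omega,\ p(z)=r\rme^{i\theta}}A(z)\,\rmd\theta.
\]
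The claim follows by continuity of the means at $r=0$ and $r=1$.

b) After a disc of radius $\eps$ is rescaled to the unit disc,
\eqref{Aeq} has bounded coefficients. By Proposition~\ref{harnack},
\[
A(z)\int_{B_{\eps/4}(z)}|p'|^2\le C\int_{B_{\eps/4}(z)}A|p'|^2.
\]
The integral on the left is at least $c\eps^4$, because the zeros of $p'$
are simple. By a), the integral on the right is at most $C$, and at most
$\pi c_j$ if the disc lies in $D_j$. The gradient bound then follows from
Proposition~\ref{harnack}.

c) Let $I_\eps=\int_\C\rme^{-|w|^4/(4\eps)}\rmd w=I_1\sqrt\eps$. For a
bounded continuous $f$, the substitution $w=p(z)$ and a) give
\[
\int_{D_j\cap\{|p|<1/2\}}f\rme^{-W/\eps}A\,\rmd z
=I_\eps c_j\big(f(a_j)|p'(a_j)|^{-2}+o(1)\big).
\]
The integral over $\{1/2\le|p|\le2\}$ is $O(\rme^{-c/\eps})$ by b). So is
the integral over $\{|p|>2\}$, by a) and the bound $|p'|\ge c$ there.
Since $\sum_jc_j=1$, the claim follows.
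\end{proof}

It thus remains to find the asymptotics of the numbers $c_j(\eps)$.

\section{Stationary density of a homogeneous focus}

In this section, $r^2q(\theta)$ is a positive definite quadratic form in
$\zeta=r\rme^{i\theta}$. We study the equation
\begin{equation}\label{inner}
\Delta A-r^3\partial_rA-\partial_\theta(r^2qA)=0,\qquad\zeta\in\C,
\end{equation}
which is the limit of \eqref{Aw} on the scale $|w|\sim\eps^{1/4}$. It
says that $\rme^{-r^4/4}A$ solves the Fokker-Planck equation of the cubic
field $r^2(iq-1)\zeta$ with $\eps=1$.

As in Lemma~\ref{level}~a), the mean of a solution over each circle
$\{|\zeta|=r\}$ equals $A(0)$. Hence $\rme^{-r^4/4}A$ is integrable
whenever $A\ge0$. By Proposition~\ref{exist} with $U=r^4/4$, {\em
equation \eqref{inner} has exactly one non-negative solution $A^q$ with
$A^q(0)=1$.} By uniqueness, $A^q(-\zeta)=A^q(\zeta)$.

Put $\tau=\log r$ and $\nu=\nu(\tau)=\rme^{-4\tau}$. Then $A=A^q$
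satisfies
\begin{equation}\label{innert}
\nu(A_{\tau\tau}+A_{\theta\theta})-A_\tau-(qA)_\theta=0,\qquad
\int_0^{2\pi}A\,\rmd\theta=2\pi.
\end{equation}
For $\tau\ge0$, Proposition~\ref{harnack} on discs of radius $\nu(\tau)$
in the $(\tau,\theta)$-plane gives $A^q\le C\nu^{-2}$. By interior
Schauder estimates on the same discs, each derivative of $A^q$ also grows
at most exponentially in $\tau$.

\subsection{A comparison lemma}

Consider, on the product of an interval with a circle, an operator
\begin{equation}\label{P}
\cP v=\nu\big(v_{\tau\tau}+\alpha v_{\theta\theta}+\beta_1v_\tau
+\beta_2v_\theta+\gamma v\big)-v_\tau-hv_\theta-\gamma_0v
\end{equation}
with continuous coefficients, where $\nu=\rme^{-4\tau}$, $\alpha>0$,
$\gamma_0\ge0$, and $|\beta_1|,|\gamma|\le K$ for some $K\ge1$. Let
$E(\tau)=\exp(\rme^{4\tau}/8)$.

\begin{Lemma}\label{comp}
There is $\tau_*=\tau_*(K)\ge0$ with the following property. If
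$\tau_*\le\tau_0<\tau_1$, $F\ge0$ is a constant, and $\cP v\ge-F\nu$ for
$\tau_0\le\tau\le\tau_1$, then in this range
\[
v(\tau,\cdot)\le2\max v^+(\tau_0,\cdot)+F\nu(\tau_0)
+\frac{E(\tau)}{E(\tau_1)}\max v^+(\tau_1,\cdot).
\]
If the hypothesis holds for all $\tau\ge\tau_0$ and $v$ grows at most
exponentially in $\tau$, then the last term can be omitted.
\end{Lemma}

\begin{proof}
Let $\cP_0=\cP+\gamma_0$. Then $|\cP_01|\le K\nu$. If $\tau_*$ is large,
then for $\tau\ge\tau_*$ we have $K\nu\le1/2$ and
\begin{equation}\label{Pnu}
\cP_0\nu\ge3\nu,\qquad
\cP_0E=\Big(-\frac1{4\nu}+2+\frac{\beta_1}2+\gamma\nu\Big)E\le0.
\end{equation}
Since $\gamma_0\ge0$, the functions $S=1-K\nu\ge1/2$,
$S_1=\nu(\tau_0)-\nu\ge0$ and $E$ satisfy $\cP S<0$, $\cP S_1\le-\nu$ and
$\cP E\le0$. By the maximum principle,
\[
v\le2S\max v^+(\tau_0,\cdot)+FS_1
+\frac{E}{E(\tau_1)}\max v^+(\tau_1,\cdot).
\]
For the last statement, let $\tau_1\to\infty$.
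\end{proof}

\subsection{The profile at infinity}

Let
\begin{equation}\label{sigma}
\sigma(\theta)=\int_0^\theta\frac{\rmd\theta'}{q(\theta')},\qquad
P=\sigma(\pi).
\end{equation}
Since $q$ has period $\pi$, we have $\sigma(\theta+\pi)=\sigma(\theta)+P$.

\begin{Proposition}\label{profile}
There is a positive continuous function $\Phi_q$, of period $P$ and mean
$\pi/P$, such that for all large $\tau$,
\[
\big|q(\theta)A^q(\tau,\theta)-\Phi_q(\sigma(\theta)-\tau)\big|
\le C\rme^{-4\tau}.
\]
\end{Proposition}

\begin{proof}
Regard $B=qA^q$ as a function of $(\tau,\sigma)$. It has period $P$ in
$\sigma$, and by \eqref{innert},
\[
\cP B:=\nu\Big(B_{\tau\tau}
+\partial_\sigma\big(q^{-1}\partial_\sigma(q^{-1}B)\big)\Big)
-B_\tau-B_\sigma=0,\qquad\int_0^PB\,\rmd\sigma=\pi.
\]
This operator has the form \eqref{P}, with $\sigma$ in place of $\theta$
and $\beta_1=\gamma_0=0$. Differentiate the equation $l$ times in
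$\sigma$. We find that $\partial_\sigma^lB$ solves an equation of the same
form, whose right-hand side is $\nu$ times a combination of
$B,\dots,\partial_\sigma^{l-1}B$ with bounded coefficients. Applying
Lemma~\ref{comp} successively to $\pm B$, $\pm B_\sigma$ and
$\pm B_{\sigma\sigma}$ shows that these functions are bounded for
$\tau\ge0$.

For large $\tau_0$, let
$v(\tau,\sigma)=B(\tau,\sigma)-B(\tau_0,\sigma-\tau+\tau_0)$. Then
$v(\tau_0,\cdot)=0$ and $|\cP v|\le C\nu$, with $C$ independent of
$\tau_0$. By Lemma~\ref{comp},
\[
|B(\tau,\xi+\tau)-B(\tau_0,\xi+\tau_0)|\le C\rme^{-4\tau_0},\qquad
\tau\ge\tau_0,\ \xi\in\R.
\]
Hence $\Phi_q(\xi)=\lim_{\tau\to\infty}B(\tau,\xi+\tau)$ exists uniformly,
with the stated rate, period and mean.

Finally, let $b=\min B(\tau_0,\cdot)>0$ and $v=\frac b2(1+K\nu)-B$. Then
$v(\tau_0,\cdot)\le0$, and $\cP v\ge0$ by \eqref{Pnu}. Lemma~\ref{comp}
gives $v\le0$, so that $\Phi_q\ge b/2$.
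\end{proof}

\subsection{Oscillation of the profile}

If $q$ is constant, then $A^q\equiv1$ and $\Phi_q\equiv q$. We will take
$\Phi_j=\Phi_{q_j}$, so Theorem~B~c) is a consequence of the next result.

\begin{Theorem}\label{osc}
There are $\kappa_0,c_0>0$ such that for $q=\kappa+\sin^2\theta$ with
$0<\kappa<\kappa_0$,
\[
\min\Phi_q\le\sqrt{\kappa+\kappa^2},\qquad\max\Phi_q\ge c_0.
\]
\end{Theorem}

\begin{proof}
Here $P=\pi/\sqrt{\kappa+\kappa^2}$, so the first inequality follows from
the value of the mean. For the second, we show that a fixed part of the
mass of $A=A^q$ stays in a moving $\sigma$-window whose length does not
depend on $\kappa$. All constants in this proof are independent of
$\kappa\in(0,1]$.

The function $v=\rme^{-5\tau/4}A$ satisfies
\[
\nu\big(v_{\tau\tau}+v_{\theta\theta}+\tfrac52v_\tau+\tfrac{25}{16}v\big)
-v_\tau-qv_\theta-\big(\tfrac54+\sin2\theta\big)v=0.
\]
This has the form \eqref{P} with $K=3$. Let $\tau_*=\tau_*(3)$. Since
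$A=1$ at the origin, the Harnack inequality for \eqref{inner} bounds
$A(\tau_*,\cdot)$ uniformly in $\kappa$. By Lemma~\ref{comp},
\begin{equation}\label{growth}
A\le C\rme^{5\tau/4},\qquad\tau\ge\tau_*.
\end{equation}

Let $T\ge\tau_*+1$ be a number to be fixed below, let $L=\rme^{3T/2}$, and
assume that $\kappa$ is so small that $P>4L$. The constants $C$ below do
not depend on $T$. Fix a smooth $\chi:\R\to[0,1]$ which is supported in
$(-2,2)$ and equals $1$ on $[-1,1]$. With $\sigma_l=\sigma(\pi/2)+lP$,
define
\[
f(\tau,\theta)=\sum_{l\in\Z}
\chi\Big(\frac{\sigma(\theta)-\sigma_l-(\tau-T)}L\Big),\qquad
I(\tau)=\int_0^{2\pi}Af\,\rmd\theta.
\]
Then $0\le f\le1$, $f_\tau+qf_\theta=0$, and
$|f_\tau|+|f_{\tau\tau}|\le C$.

Since $|q'|\le2\sqrt q$, we have
$|\partial_\sigma q^{-1/2}|=|q'|/(2\sqrt q)\le1$. Moreover $q\ge1$ when
$\sigma=\sigma_l$. Thus, for $\tau\ge T$ and on the support of $f$,
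\[
q^{-1/2}\le1+2L+\tau-T,
\]
and therefore
\[
|f_{\theta\theta}|\le C\big(L^{-2}q^{-2}+L^{-1}q^{-3/2}\big)
\le CL^2(1+\tau-T)^4.
\]

For $T'>T+1$, let $\psi(\tau)$ be a cut-off function, bounded in $C^2$,
which increases from $0$ to $1$ on $[T,T+1]$, decreases from $1$ to $0$ on
$[T',T'+1]$, and is locally constant elsewhere. Multiplying
\eqref{innert} by $\psi f$ and integrating by parts, we obtain
\begin{align}
\Big|\int\psi'I\,\rmd\tau\Big|
&=\Big|\iint A\,(\partial_\tau^2+\partial_\theta^2)(\nu\psi f)\,
\rmd\theta\,\rmd\tau\Big|\nonumber\\
&\le CL^2\int_T^\infty\rme^{-4\tau}(1+\tau-T)^4\rmd\tau
\le C\rme^{-T}.\label{weak}
\end{align}

Since $q\ge\sin^2\theta$, we have
$|\sigma(\theta)-\sigma_0|\le|\cot\theta|$ on $(0,\pi)$. Hence, for
$T\le\tau\le T+1$, $f=1$ wherever $|\cot\theta|\le L-1$. The remaining
angles have measure at most $C/L$, so \eqref{growth} gives
\[
I(\tau)\ge2\pi-C\rme^{-T/4},\qquad T\le\tau\le T+1.
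\]
On the other hand, $I(\tau)=\int_0^{2P}qAf\,\rmd\sigma$, so
$\limsup_{\tau\to\infty}I(\tau)\le8L\max\Phi_q$ by
Proposition~\ref{profile}. Letting $T'\to\infty$ in \eqref{weak} yields
\[
8L\max\Phi_q\ge2\pi-C\rme^{-T/4}.
\]
We now fix $T$ so that the right-hand side is at least $\pi$, and then
$\kappa_0$ so that $P>4L$ for $\kappa<\kappa_0$. The theorem follows with
$c_0=\pi/(8L)$.
\end{proof}

\section{Asymptotic weights and limit measures}

Throughout this section $(p,Q)$ is admissible, $\Phi_j=\Phi_{q_j}$, and
$\lambda_\eps=\frac14\log\eps$.

\subsection{Transport inside a well}

On $D_j$ we use the coordinates $(t,\theta)$ of \eqref{At}, and define
$\sigma$ by \eqref{sigma} with $q=q_j$. Proposition~\ref{char} in the
Appendix provides continuous functions $\varphi_j$ and $g_j>0$ on
$\{t\le0\}$ which for $t<0$ are smooth and satisfy
\begin{equation}\label{transport}
\partial_t\varphi_j+h\,\partial_\theta\varphi_j=0,\qquad
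\partial_tg_j+\partial_\theta(hg_j)=0.
\end{equation}
Moreover, on each set $\{t\le t_1\}$ with $t_1<0$,
\begin{equation}\label{asym}
\varphi_j-\sigma(\theta)+t=O(\rme^t),\qquad g_j-1/q_j=O(\rme^t),
\end{equation}
together with all derivatives. When $\theta$ increases by $2\pi$, $g_j$ is
unchanged and $\varphi_j$ increases by $2P_j$. Hence
\[
G_j(z,\lambda)=g_j(t,\theta)\,\Phi_j\big(\varphi_j(t,\theta)+\lambda\big),
\qquad p(z)=\rme^{t+i\theta},
\]
is a well defined, positive, continuous function on
$(\bar D_j\setminus\{a_j\})\times\R$, periodic in $\lambda$.

\begin{Proposition}\label{well}
As $\eps\to0$, $A_\eps/c_j-G_j(\cdot,\lambda_\eps)\to0$ uniformly on
compact subsets of $D_j\setminus\{a_j\}$.
\end{Proposition}

\begin{proof}
The function $A_\eps(z_j(\eps^{1/4}\zeta))/c_j$ is positive and equals $1$
at $\zeta=0$. By \eqref{Aw}, it solves \eqref{inner} with $r^2q$ replaced
by $\eps^{-1/2}Q(z_j(\eps^{1/4}\zeta))$, which converges to $r^2q_j$ in
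$C^\infty_{\rm loc}$. By Proposition~\ref{harnack} and the uniqueness of
$A^{q_j}$,
\begin{equation}\label{innerconv}
A_\eps(z_j(\eps^{1/4}\zeta))/c_j\to A^{q_j}(\zeta)
\quad\hbox{locally uniformly in }\zeta.
\end{equation}

Fix $t_1<0$ and put $\tau=t-\lambda_\eps$, so that $\nu=\rme^{-4\tau}$. By
\eqref{At} and \eqref{transport}, $B=A_\eps/(c_jg_j)$ satisfies
\[
\cP B:=\nu g_j^{-1}(\partial_t^2+\partial_\theta^2)(g_jB)-B_t-hB_\theta=0.
\]
By \eqref{asym}, on $\{t\le t_1\}$ this operator has the form \eqref{P}
with $K$ independent of $\eps$.

Given $\eta>0$, choose a smooth $P_j$-periodic function $\Psi$ with
$|\Psi-\Phi_j|\le\eta$, and let $v=B-\Psi(\varphi_j+\lambda_\eps)$. By
\eqref{transport} and \eqref{asym}, $|\cP v|\le F\nu$, where $F$ depends
on $\Psi$ and $t_1$ but not on $\eps$. For a fixed large $\tau_0$,
\eqref{innerconv}, \eqref{asym} and Proposition~\ref{profile} give
\[
\limsup_{\eps\to0}\max_{\tau=\tau_0}|v|\le\eta+C\rme^{-4\tau_0}.
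\]
At $\tau_1=t_1-\lambda_\eps$ we have $|v|\le C\eps^{-4}$ by
Lemma~\ref{level}~b), while
\[
E(\tau)/E(\tau_1)=\exp\big(-(\rme^{4t_1}-\rme^{4t})/(8\eps)\big).
\]
Lemma~\ref{comp}, applied to $\pm v$, now shows that on each compact
subset of $\{-\infty<t<t_1\}$,
\[
\limsup_{\eps\to0}\max|v|\le2\eta+(2C+F)\rme^{-4\tau_0}.
\]
We let $\tau_0\to\infty$ and then $\eta\to0$. Since $t_1<0$ is arbitrary,
the proposition follows.
\end{proof}

\subsection{Balance at a saddle}

Fix $1\le j<k$ and write $s=s_j$. The values of the prefactor carried to
$s$ from the two adjacent wells are
\[
\alpha_\eps^-=c_jG_j(s,\lambda_\eps),\qquad
\alpha_\eps^+=c_{j+1}G_{j+1}(s,\lambda_\eps).
\]
Both are bounded, since $c_j,c_{j+1}\le1$.

\begin{Proposition}\label{saddle}
As $\eps\to0$, $A_\eps(s)-\alpha_\eps^\pm\to0$. In particular,
$\alpha_\eps^+-\alpha_\eps^-\to0$.
\end{Proposition}

We first introduce coordinates near $s$. Let
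$b=-p''(s)/p(s)=\sum_l(s-a_l)^{-2}>0$ and $R=|z-s|$. Since $p(s)^2=1$,
\begin{equation}\label{taylor}
p\,\overline{p'}=-b\,\overline{(z-s)}+O(R^2),\qquad
|p|^2=1-b\,{\rm Re}\,(z-s)^2+O(R^3).
\end{equation}
Write $b(1+iQ(s))=\Lambda\rme^{2i\omega}$ with $\Lambda>0$ and
$|\omega|<\pi/4$, and put $z-s=\rme^{i\omega}(X+iY)$. By \eqref{decomp}
and \eqref{taylor},
\begin{equation}\label{local}
\cA=\cA_0+O(R^2)\cdot\nabla+O(R),\qquad
\cA_0=\eps\Delta+\Lambda X\partial_X-\Lambda Y\partial_Y.
\end{equation}

Fix $\eta\in(0,1)$ with $|\omega|+\arctan\eta<\pi/4$, and let
\[
\Pi_\delta=\{|X|\le\delta,\ |Y|\le\eta\delta\},\qquad
\Gamma_\delta^\pm=\{0<\pm X\le\delta,\ |Y|\le\eta|X|\}.
\]
Near $s$, the sectors $|\arg(\pm(z-s))|\le|\omega|+\arctan\eta$ lie in
$\{|p|<1\}$ by \eqref{taylor}, and they meet the real axis. Hence
$\Gamma_\delta^-\subset D_j\setminus\{a_j\}$ and
$\Gamma_\delta^+\subset D_{j+1}\setminus\{a_{j+1}\}$ for small $\delta$.

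\begin{Lemma}\label{barrier} There are $\delta_0,C>0$ such that the
following holds.
\begin{itemize}
\item[{\rm a)}] For $\sqrt\eps\le\delta\le\delta_0$, there is a smooth
function $S$ on $\Pi_\delta$ with $0\le S\le C\delta$ and
$\cA S\le-\max\{R,\sqrt\eps\}$. The maximum principle holds for $\cA$ on
subdomains of $\Pi_\delta$.
\item[{\rm b)}] $A_\eps\le C$ on $\Pi_{\delta_0/2}$ for all small $\eps$.
\end{itemize}
\end{Lemma}

\begin{proof}
a) Let $\langle X\rangle=\sqrt{X^2+\eps}$. Then
\begin{align*}
\cA_0\langle X\rangle&=\frac{\eps^2}{\langle X\rangle^3}
+\frac{\Lambda X^2}{\langle X\rangle}\ge c\langle X\rangle,\\
\cA_0\langle Y\rangle&=\frac{\eps^2}{\langle Y\rangle^3}
-\frac{\Lambda Y^2}{\langle Y\rangle}
\le(1+\Lambda)\sqrt\eps-\Lambda\langle Y\rangle.
\end{align*}
Since $\sqrt\eps\le\langle X\rangle$, for a large constant $M_0$ the
function
\[
S=\frac4\Lambda\big(\langle Y\rangle-M_0\langle X\rangle+2M_0\delta\big)
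\]
satisfies $\cA_0S\le-4(\langle X\rangle+\langle Y\rangle)$. On
$\Pi_\delta$ we have $0\le S\le C\delta$ and $|\nabla S|\le C$, so
$|(\cA-\cA_0)S|\le C\delta R$. If $\delta_0$ is small, this gives
$\cA S\le-\langle X\rangle-\langle Y\rangle$.

Choose $C_1$ with $|\cA1|\le C_1R$. Then $\tilde S=1+(C_1+1)S$ is positive
and $\cA\tilde S\le-\sqrt\eps$, which yields the maximum principle.

b) Take $\delta=\delta_0$ and
\[
H=\eps^{-5}\frac{\cosh(Y/\sqrt\eps)}{\cosh(\eta\delta_0/\sqrt\eps)}.
\]
If $\delta_0$ is small, then on the part of $\Pi_{\delta_0}$ where
$|Y|\ge\eta\delta_0/2$, the coefficient of $\partial_Y$ in $\cA$ has sign
opposite to that of $Y$ and modulus at least $\Lambda\eta\delta_0/4$.
There $\cA H\le(C-c/\sqrt\eps)H\le0$ for small $\eps$. On the remaining
part, $H$ and $\cA H$ are $O(\rme^{-c/\sqrt\eps})$.

On the sides $X=\pm\delta_0$ we have $A_\eps\le C_2$ for some $C_2\ge1$,
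by Proposition~\ref{well}. On the sides $Y=\pm\eta\delta_0$ we have
$A_\eps\le H$, by Lemma~\ref{level}~b). Since
$\cA(C_2\tilde S+H)\le0$ for small $\eps$, the maximum principle gives
$A_\eps\le C_2\tilde S+H$ on $\Pi_{\delta_0}$, and b) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{saddle}]
By Lemma~\ref{barrier}~b) and Proposition~\ref{harnack}, every sequence
$\eps\to0$ has a subsequence along which $\alpha^\pm_\eps\to\alpha^\pm$
and $A_\eps(s+\sqrt\eps\,\cdot\,)\to A_*$ in $C^1_{\rm loc}(\R^2)$. It
suffices to show that $A_*\equiv\alpha^+=\alpha^-$.

{\em Step 1: the form of $A_*$.} By \eqref{local}, $A_*$ is a bounded
solution of
\[
\Delta A_*+\Lambda X\partial_XA_*-\Lambda Y\partial_YA_*=0.
\]
Hence $A_*(X,Y)={\mathbb E}A_*(X_t,Y_t)$ for all $t>0$, where $X_t$ and
$Y_t$ are the independent linear diffusions generated by this operator,
started at $X$ and $Y$. The process $Y_t$ is an ergodic
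Ornstein-Uhlenbeck process, so its laws for two starting points approach
each other in total variation. Thus $A_*$ does not depend on $Y$, and
\[
A_*=d_0+d_1\int_0^X\rme^{-\Lambda\xi^2/2}\rmd\xi
\]
for some constants $d_0,d_1$.

{\em Step 2: $d_1=0$.} Take a rectangle with one side on the line
${\rm Re}\,z=s$, centered at $s$, and with its other three sides in
$\{|p|\ge2\}$. The flux of the current \eqref{J} through its boundary is
zero. On the first side,
\[
|p(s+iy)|^2=\prod_l\Big(1+\frac{y^2}{(s-a_l)^2}\Big)\ge1+by^2,
\quad\hbox{so}\quad W(s+iy)\ge\frac14+\frac{by^2}2.
\]
By Lemma~\ref{level}~b), for a small fixed $y_0>0$ we get
\begin{equation}\label{flux}
\frac1\eps\int_{-y_0}^{y_0}
\Big[(A_\eps\,{\rm Re}\,\ell-\eps\partial_xA_\eps)\,
\rme^{-(W-1/4)/\eps}\Big](s+iy)\,\rmd y=O(\rme^{-c/\eps}).
\end{equation}
Here ${\rm Re}\,\ell(s+iy)=-bQ(s)y+O(y^2)$. Lemma~\ref{barrier}~b) and
Proposition~\ref{harnack}, applied on discs of radius
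$\eps/(\sqrt\eps+R)$, give
$|\nabla A_\eps|\le C(\sqrt\eps+R)/\eps$ near $s$. We may therefore
replace $y$ by $\sqrt\eps\,y$ in \eqref{flux} and use dominated
convergence. Regarding $A_*$ as a function of
$x+iy=\rme^{i\omega}(X+iY)$, and integrating by parts, we find
\begin{align*}
0&=\int_\R\big(bQ(s)yA_*+\partial_xA_*\big)\big|_{x=0}\,
\rme^{-by^2/2}\rmd y\\
&=\int_\R\big(\partial_xA_*+Q(s)\partial_yA_*\big)\big|_{x=0}\,
\rme^{-by^2/2}\rmd y.
\end{align*}
Now $X=x\cos\omega+y\sin\omega$ and $Q(s)=\tan2\omega$, so
\[
\partial_xA_*+Q(s)\partial_yA_*
=d_1\frac{\cos\omega}{\cos2\omega}\,\rme^{-\Lambda X^2/2}.
\]
Hence $d_1=0$.

{\em Step 3: $d_0=\alpha^\pm$.} We treat $\alpha^+$; for $\alpha^-$,
replace $X$ by $-X$. Let $\sqrt\eps\le\delta\le\delta_0/2$, and put
\[
H_1=\frac{\eta^{-2}Y^2+N\eps}{X^2},\qquad
\Omega=\{0<X<\delta,\ H_1<1\}\subset\Gamma_\delta^+.
\]
The constants in this step do not depend on $\delta$. On $\Omega$ we have
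$\eps/X^2\le H_1/N\le1/N$, and hence
\[
\cA_0H_1\le\frac{2\eps}{\eta^2X^2}+\frac{6\eps}{X^2}H_1-2\Lambda H_1\le0
\]
for a large fixed $N$. Since $|\nabla H_1|\le C/X$ and $R\le2X$ on
$\Omega$, it follows from \eqref{local} that $\cA H_1\le CR$.

Let $v=A_\eps-\alpha_\eps^+$. Then $|\cA v|\le CR$, and $|v|\le C_3$ on
$\bar\Omega$ by Lemma~\ref{barrier}~b). By Proposition~\ref{well},
$|v|\le\varpi(\delta)+o(1)$ on $\bar\Omega\cap\{X=\delta\}$, where
\[
\varpi(\delta)=\sup_{z\in\Gamma^+_\delta,\ \lambda\in\R}
|G_{j+1}(z,\lambda)-G_{j+1}(s,\lambda)|.
\]
By continuity and periodicity of $G_{j+1}$, $\varpi(\delta)\to0$ as
$\delta\to0$. On the rest of $\partial\Omega$ we have $H_1=1$. The maximum
principle and Lemma~\ref{barrier}~a) now give
\[
|v|\le C_3H_1+CS+\varpi(\delta)+o(1)\quad\hbox{on }\Omega.
\]
We evaluate this at $(X,Y)=(\xi\sqrt\eps,0)$ with $\xi>\sqrt N$, and let
$\eps\to0$. This gives
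\[
|d_0-\alpha^+|\le C_3N/\xi^2+C\delta+\varpi(\delta).
\]
Letting $\xi\to\infty$ and $\delta\to0$ completes the proof.
\end{proof}

\subsection{Asymptotic weights}

Theorem~B~b) is contained in the following result. The values of $g_j$ and
$\varphi_j$ at a saddle $s$ are those at $(t,\theta)=(0,\arg p(s))$.

\begin{Theorem}\label{main}
The conclusion of {\rm Theorem~B~b)} holds with $\Phi_j=\Phi_{q_j}$ and
\begin{equation}\label{Kj}
K_j=\frac{|p'(a_j)|^2\,g_j(s_j)}{|p'(a_{j+1})|^2\,g_{j+1}(s_j)},\qquad
\varphi_j^+=\varphi_j(s_j),\qquad\varphi_{j+1}^-=\varphi_{j+1}(s_j).
\end{equation}
\end{Theorem}

\begin{proof}
The functions $G_j(s_j,\cdot)$ and $G_{j+1}(s_j,\cdot)$ lie between two
positive constants. By Proposition~\ref{saddle}, if one of the $c_j$
tended to $0$ along a sequence, then all of them would. This is impossible
since $\sum_jc_j=1$. Hence the $c_j$ are bounded away from $0$, and
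Proposition~\ref{saddle} gives
\[
\frac{c_{j+1}}{c_j}
=\frac{G_j(s_j,\lambda_\eps)}{G_{j+1}(s_j,\lambda_\eps)}+o(1).
\]
The theorem now follows from Lemma~\ref{level}~c).
\end{proof}

\begin{Remark}\rm
The function $m(\lambda)$ is quasi-periodic. Consequently, the limit
measures are exactly the measures $\sum_jm_j\delta_{a_j}$ with $m$ in the
closure of its range. Moreover, the logarithmic averages
$|\log\eps|^{-1}\int_\eps^1\mu_{\eps'}\,\rmd\eps'/\eps'$ do converge.
\end{Remark}

\subsection{Large sets of limit measures}

We first show that the constants $K_j$ can be prescribed independently of
the functions $\Phi_j$.

\begin{Lemma}\label{tune}
Let $p$ satisfy {\rm i)}, let $r^2q_1,\dots,r^2q_k$ be positive definite
quadratic forms, and let $l_1,\dots,l_{k-1}\in\R$. Then there is a
polynomial $Q$ satisfying \eqref{qj} such that $|\log K_j-l_j|\le1$ for
all $j<k$.
\end{Lemma}

\begin{proof}
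We begin with a smooth $Q$. Let $\chi_0(t)$ be a smooth function equal to
$1$ for $t\le-4$ and to $0$ for $t\ge-3$. Let $\chi_1(t)$ be smooth,
supported in $(-2,-1)$, and of integral $1$. For $j<k$, put
$\theta_j=\arg p(s_j)$ and
\[
\psi_j(\theta)=\tfrac12\sin(\theta-\theta_j)
\big(1+\cos(\theta-\theta_j)\big).
\]
Then $\psi_j$ vanishes at $\theta_j$ and $\theta_j+\pi$, with derivatives
$1$ and $0$ respectively. Given $\xi_1,\dots,\xi_{k-1}\in\R$, define
$Q=|p|^2h$ on $D_j$ by
\[
h(t,\theta)=\chi_0(t)q_j(\theta)+\xi_j\chi_1(t)\psi_j(\theta),
\]
the last term being absent for $j=k$. Let $Q=0$ outside $\bigcup_jD_j$.
The pair $(p,Q)$ is admissible and satisfies \eqref{qj}.

Since $p(s_{j-1})=-p(s_j)$, the characteristics
$\rmd\theta/\rmd t=h$ which end at $s_j$ and $s_{j-1}$ have constant
angle for $t\ge-3$. Along a characteristic,
$\frac{\rmd}{\rmd t}\log g_j=-h_\theta$. Also, the values of $g_j$ for
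$t\le-3$ do not depend on $\xi$. Therefore $\rme^{\xi_j}g_j(s_j)$ and
$g_j(s_{j-1})$ do not depend on $\xi$. By \eqref{Kj}, we can choose $\xi$
so that $\log K_j=l_j$ for all $j<k$.

Now approximate $Q$ by polynomials in the $C^3$ norm on a closed disc
containing all the $D_j$. By adding Hermite interpolation polynomials of
fixed degree, which tend to zero, we may assume that the approximations
have the same $2$-jets as $Q$ at $a_1,\dots,a_k$. The lemma then follows
from Proposition~\ref{char}~c).
\end{proof}

\begin{proof}[Proof of Theorem~C]
Let $p$ be the Chebyshev polynomial of degree $k$, and let
$q_j=\kappa_j+\sin^2\theta$. Write the range of $F_j=\log\Phi_j$ as
$[e_j-d_j,e_j+d_j]$. By Theorem~\ref{osc}, $d_j\to\infty$ as
$\kappa_j\to0$. We can thus choose $\kappa_k,\dots,\kappa_1$ successively
so that
\[
d_j\ge d_{j+1}+|\log\eta|+1,\qquad j<k,
\]
and so that the numbers $1/P_j=\sqrt{\kappa_j+\kappa_j^2}/\pi$ are
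rationally independent. Let $Q$ be given by Lemma~\ref{tune} with
$l_j=e_{j+1}-e_j$.

Let $m^*$ be a probability vector with all $m_j^*\ge\eta$, and put
$\lambda_k=0$. If $\lambda_{j+1}$ has been chosen, then the number
\[
\log\frac{m^*_{j+1}}{m^*_j}-\log K_j
+F_{j+1}(\lambda_{j+1}+\varphi^-_{j+1})
\]
differs from $e_j$ by at most $|\log\eta|+1+d_{j+1}\le d_j$. It therefore
equals $F_j(\lambda_j+\varphi_j^+)$ for some $\lambda_j\in\R$. This
defines $\lambda_k,\dots,\lambda_1$.

By Kronecker's theorem, there is a sequence $\eps\to0$ along which
$\frac14\log\eps\to\lambda_j$ modulo $P_j$ for every $j$. By
\eqref{weights}, $m(\frac14\log\eps)\to m^*$ along this sequence. Hence
$\sum_jm_j^*\delta_{a_j}$ is a limit measure.
\end{proof}

\section{An example of degree seven}

We now prove Theorem~A. Take
\[
p(z)=z^2-1,\qquad Q=\kappa|z^2-1|^2+(1+x)^2y^2.
\]
Then $a_1=-1$, $a_2=1$, $s_1=0$, and \eqref{V} is the field \eqref{ex}.
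The term $(1+x)^2y^2$ vanishes to fourth order at $-1$. Near $1$ we have
$w=p(z)=2(z-1)+O(|z-1|^2)$, so this term equals
$({\rm Im}\,w)^2+O(|w|^3)$. Thus $(p,Q)$ is admissible, with
\[
q_1=\kappa,\qquad q_2=\kappa+\sin^2\theta.
\]
Let $M(\xi)=m_1(\xi/4)$. Since $\Phi_1\equiv\kappa$, \eqref{weights}
becomes
\[
\frac{M(\xi)}{1-M(\xi)}=\frac{\Phi_2(\xi/4+\varphi_2^-)}{\kappa K_1}.
\]
This function has period $4P_2=4\pi/\sqrt{\kappa+\kappa^2}$, and
Theorem~A~a) follows from Theorem~B. In particular, the limit measures
form a non-degenerate segment.

For $n\ge3$, consider the field $(V(z),-z')$ on $\R^2\times\R^{n-2}$. It
is polynomial, and it is dissipative with $U=W+|z'|^2$. Its stationary
measure is the product of $\mu_\eps$ with a Gaussian measure, so it has no
zero-noise limit.

For $n=1$, write $V=-F'$ with $F$ a polynomial. Dissipativity makes the
diffusion positive recurrent, so its speed density $\rme^{-F/\eps}$ is
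integrable and proportional to $u_\eps$. Thus $F$ is coercive and has
finitely many global minimum points. If $F-\min F$ vanishes to order $2l$
at one of them, then the integral of $\rme^{-(F-\min F)/\eps}$ over a small
neighborhood of that point is asymptotic to a positive multiple of
$\eps^{1/(2l)}$. The rest of the line contributes an exponentially small
amount. Hence $\mu_\eps$ converges. This proves Theorem~A~b).

\begin{Remark}\rm
1) The argument for Theorem~A~a) uses only $q_1$ and $q_2$. The
non-convergence therefore persists when any smooth function vanishing to
third order at $\pm1$ is added to $Q$.

2) For the field \eqref{ex}, the proof of Lemma~\ref{level}~c) shows that
$\sqrt\eps N_\eps$ tends to a positive constant. Since $G_1$ does not
depend on $\lambda$, Proposition~\ref{saddle} gives
\[
u_\eps(0)=\big(C\,M(\log\eps)+o(1)\big)\,\eps^{-1/2}\rme^{-1/(4\eps)}
\]
for some $C>0$. Thus the density at the saddle is not asymptotic to any
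expression $C\eps^a|\log\eps|^b\rme^{-d/\eps}$, the form which always
holds for gradient fields of coercive polynomials.
\end{Remark}

\section{Appendix}

We collect here the facts about the characteristics of \eqref{transport}
used in Section~4. Fix an admissible pair and an index $j$, and write
$q=q_j$. For $t<0$, let
$h(t,\theta)=\rme^{-2t}Q(z_j(\rme^{t+i\theta}))$. We regard $\rho=h/q-1$
as a function of $t$ and $\sigma=\sigma(\theta)\in\R$. The equation
$\rmd\theta/\rmd t=h$ then becomes
\begin{equation}\label{chareq}
\frac{\rmd\sigma}{\rmd t}=1+\rho(t,\sigma).
\end{equation}

\begin{Proposition}\label{char} The following holds.
\begin{itemize}
\item[{\rm a)}] For each $(t,\theta)$ with $t\le0$, there is a unique
solution $\hat\sigma$ of \eqref{chareq} on $(-\infty,t]$ with
$\hat\sigma(t)=\sigma(\theta)$. The functions
\begin{align*}
\varphi_j(t,\theta)&=\lim_{t'\to-\infty}\big(\hat\sigma(t')-t'\big),\\
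g_j(t,\theta)&=\frac1{q(\theta)}\exp\Big(-\int_{-\infty}^t
\rho_\sigma(t',\hat\sigma(t'))\,\rmd t'\Big)
\end{align*}
are well defined and continuous on $\{t\le0\}$. Both $g_j$ and
$\varphi_j-\sigma(\theta)$ have period $2\pi$ in $\theta$.
\item[{\rm b)}] For $t<0$, these functions are smooth and satisfy
\eqref{transport} and \eqref{asym}.
\item[{\rm c)}] Let $Q_n\to Q$ in $C^3$ on a closed disc containing $D_j$,
where the $Q_n$ are smooth and have the same $2$-jet as $Q$ at $a_j$. Then
the corresponding functions $g_j$ converge pointwise on $\{t\le0\}$.
\end{itemize}
\end{Proposition}

\begin{proof}
The function $Q\circ z_j-r^2q$ vanishes to third order at $w=0$. Hence
$\rho$ and all its derivatives are $O(\rme^t)$ on $\{t\le t_1\}$ for each
$t_1<0$. Near a saddle $s$,
\[
1-|p|\le|p-p(s)|\le C|z-s|^2\le C|p'|^2.
\]
Thus $|z_j'|\le C|t|^{-1/2}$ for $-1\le t<0$, and altogether
\begin{equation}\label{rho}
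|\rho|+|\rho_\sigma|\le C\rme^t\big(1+|t|^{-1/2}\big),\qquad t<0.
\end{equation}
The right-hand side is integrable on $(-\infty,0)$.

a) By \eqref{rho} and Gronwall's inequality, $\hat\sigma$ exists, is
unique, and depends continuously on $(t,\theta)$. We have
\[
\varphi_j=\sigma(\theta)-t
-\int_{-\infty}^t\rho(t',\hat\sigma(t'))\,\rmd t'.
\]
Continuity of $\varphi_j$ and $g_j$ follows by dominated convergence.
Periodicity follows from that of $\rho$.

b) Let $t\le t_1<0$. The variational equation gives
\[
\frac{\partial\hat\sigma(t')}{\partial\sigma}
=\exp\Big(-\int_{t'}^t\rho_\sigma(t'',\hat\sigma(t''))\,\rmd t''\Big).
\]
Differentiating this formula repeatedly shows that all
$\sigma$-derivatives of $\hat\sigma(t')$ of positive order are bounded,
uniformly in $t'\le t\le t_1$. Hence $\tilde\varphi=\varphi_j-\sigma+t$
and all its $\sigma$-derivatives are $O(\rme^t)$, and
$g_j=\partial_\theta\varphi_j$.

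The function $\varphi_j$ is constant along characteristics, which is the
first equation in \eqref{transport}. Differentiating it in $\theta$ gives
the second. Finally, the first equation can be written as
$\tilde\varphi_t=-\rho-(1+\rho)\tilde\varphi_\sigma$. This gives the bound
$O(\rme^t)$ for the derivatives involving $t$, and \eqref{asym} follows.

c) The argument for \eqref{rho}, applied to $Q_n-Q$, gives
\[
|\rho_n-\rho|+|\partial_\sigma(\rho_n-\rho)|
\le C\|Q_n-Q\|_{C^3}\,\rme^t\big(1+|t|^{-1/2}\big).
\]
By Gronwall's inequality, the characteristics through a given point
converge uniformly on $(-\infty,t]$. The claim follows from the formula
for $g_j$ by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko,
{\em Singularities of Differentiable Maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem{AH} K.~B. Athreya and C.-R. Hwang, Gibbs measures asymptotics,
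{\em Sankhy\=a A} {\bf 72} (2010), 191--207.

\bibitem{BG} N.~Berglund and B.~Gentz, On the noise-induced passage
through an unstable periodic orbit II: General case, {\em SIAM J. Math.
Anal.} {\bf 46} (2014), 310--352.

\bibitem{BKRS} V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner, and S.~V.
Shaposhnikov, {\em Fokker-Planck-Kolmogorov Equations}, Amer. Math. Soc.,
2015.

\bibitem{BR} F.~Bouchet and J.~Reygner, Generalisation of the
Eyring-Kramers transition rate formula to irreversible diffusion
processes, {\em Ann. Henri Poincar\'e} {\bf 17} (2016), 3499--3532.

\bibitem{CH} J.-R. Chazottes and M.~Hochman, On the zero-temperature limit
of Gibbs states, {\em Comm. Math. Phys.} {\bf 297} (2010), 265--281.

\bibitem{CRL} D.~Coronel and J.~Rivera-Letelier, Sensitive dependence of
Gibbs measures at low temperatures, {\em J. Stat. Phys.} {\bf 160} (2015),
1658--1683.

\bibitem{CY} W.~Cowieson and L.-S. Young, SRB measures as zero-noise
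limits, {\em Ergodic Theory Dynam. Systems} {\bf 25} (2005), 1115--1138.

\bibitem{D} M.~V. Day, Exit cycling for the Van der Pol oscillator and
quasipotential calculations, {\em J. Dynam. Differential Equations}
{\bf 8} (1996), 573--601.

\bibitem{DGL} Z.~Dong, F.~Gu, and L.~Li, The concentration of zero-noise
limits of invariant measures for stochastic dynamical systems,
arXiv:2201.01625.

\bibitem{DM} T.~D. Drivas and A.~A. Mailybaev, `Life after death' in
ordinary differential equations with a non-Lipschitz singularity,
{\em Nonlinearity} {\bf 34} (2021), 2296--2326.

\bibitem{ER} J.-P. Eckmann and D.~Ruelle, Ergodic theory of chaos and
strange attractors, {\em Rev. Modern Phys.} {\bf 57} (1985), 617--656.

\bibitem{vER} A.~C.~D. van Enter and W.~M. Ruszel, Chaotic temperature
dependence at zero temperature, {\em J. Stat. Phys.} {\bf 127} (2007),
567--573.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell, {\em Random Perturbations
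of Dynamical Systems}, 3rd ed., Springer, 2012.

\bibitem{GGS} L.~Galeati, F.~Giovagnini, and M.~Sorella, Non-selection of
Lagrangian trajectories in the zero-noise limit for a class of stochastic
regularizations, arXiv:2606.07096.

\bibitem{GH} Y.~Gao and Y.~Han, Selection principle for weak KAM solutions
on $\R^n$ via large deviation principle for diffusions, arXiv:2611.03292.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, {\em Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HJLY1} W.~Huang, M.~Ji, Z.~Liu, and Y.~Yi, Integral identity and
measure estimates for stationary Fokker-Planck equations, {\em Ann.
Probab.} {\bf 43} (2015), 1712--1730.

\bibitem{HJLY2} W.~Huang, M.~Ji, Z.~Liu, and Y.~Yi, Concentration and
limit behaviors of stationary measures, arXiv:1607.06177.

\bibitem{Hw} C.-R. Hwang, Laplace's method revisited: weak convergence of
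probability measures, {\em Ann. Probab.} {\bf 8} (1980), 1177--1182.

\bibitem{K} Yu.~I. Kifer, On small random perturbations of some smooth
dynamical systems, {\em Math. USSR Izv.} {\bf 8} (1974), 1083--1107.

\bibitem{MS1} R.~S. Maier and D.~L. Stein, Oscillatory behavior of the
rate of escape through an unstable limit cycle, {\em Phys. Rev. Lett.}
{\bf 77} (1996), 4860--4863.

\bibitem{MS2} R.~S. Maier and D.~L. Stein, Limiting exit location
distributions in the stochastic exit problem, {\em SIAM J. Appl. Math.}
{\bf 57} (1997), 752--790.

\end{thebibliography}

\end{document}
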